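\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\bf How much can a black hole forget?\\
The exact price of conserving angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that an evaporating black hole returns its mass, charge
and angular momentum and destroys all other information. Since the components
of angular momentum do not commute, conserving them requires the survival of
quantum information. We determine exactly how much. Suppose that matter of
spin $j$ influences the radiation through an unlimited classical record and a
quantum memory of dimension $d\le2j$, and that integer and half-odd spins are
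not converted into each other. Then the least possible mean square violation
of angular momentum conservation is the smallest zero of a dual Hahn
polynomial. It equals $2j$ for $d=1$, is asymptotic to $2.89\,j/d$ for
$1\ll d\ll j$, and equals $2$ for $d=j$. No covariance is assumed, and the
radiation may carry any mixture of spins. We identify the optimal processes,
which conserve mass and charge exactly and erase everything else. We also
solve the problem for a large class of other error measures and for all
convex-roof entanglement monotones. The proofs rest on a sharp rearrangement
inequality for operators between spin multiplets.
\end{abstract}

\section{Introduction}

Hawking showed in the 1970s that a black hole emits thermal radiation and
loses mass \cite{Hawking1}. In his calculation the late radiation depends on
the collapsing matter only through the mass, charge and angular momentum of
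the hole. He concluded that formation and evaporation are described by a map
of density matrices which need not be invertible \cite{Hawking2}. Such a map
must still respect the conservation laws, and whether it can do so has been
debated ever since \cite{BSP,UW,OR}.

Pappas \cite{Pappas} proposed to divide information into two classes. The
class $\Pi1$ consists of mass, charges and angular momentum, and is postulated
to survive. The class $\Pi2$ contains the rest, and is postulated to be
destroyed. The proposal is qualitative, and it treats all members of $\Pi1$
alike. Mass and charge, however, can be measured and stored as numbers, while
the three components of angular momentum cannot. This raises a definite
question. If angular momentum is to be conserved to a given accuracy, what is
the least amount of quantum information that has to survive?

The two ends of this problem are understood. Exact conservation protects the
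algebra generated by the conserved quantities, as in the theory of information
preserving structures \cite{BNPV}. At the other end, the uncertainty relation
of Hofmann and Takeuchi \cite{HT} implies that a process which stores a spin
$j$ classically and then rebuilds it makes a mean square error of at least
$2j$.

In between, the results that we know of are partial. C\^{\i}rstoiu, Korzekwa
and Jennings \cite{CKJ} bound the change of the mean spin in terms of the
unitarity of a covariant channel, but their upper and lower bounds differ by
a factor that grows with $j$. The fidelity bound of Terhal and Horodecki
\cite{TH} shows that a memory of dimension $d$ causes a mean square error of
at least $2-2d/(2j+1)$, which misses the growth with $j$. The hashing
inequality \cite{DW} gives the right order $j/d$ for $d\ll j$, but not the
optimum. Manne and Caves \cite{MC} found the entanglement of formation of
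rotationally invariant states when one of the two spins is $1/2$. For larger
spins, Schmidt number criteria have been built from collective spin variances
\cite{Liu,Du}. Their explicit forms are non-optimal, numerical, or derived
under a restriction on the Schmidt bases. The analogous problem for two
oscillators, that of least entanglement at a given Einstein--Podolsky--Rosen
variance, was solved by Giedke et al.\ \cite{Giedke}.

Here we find the exact optimum for every $j$ and every $d$. Our method belongs
to the theory of passive rearrangements. De Palma, Trevisan and Giovannetti
\cite{DTG} developed it for oscillators, by following partial sums of
eigenvalues along a semigroup. Abreu \cite{Abreu}, extending Lieb and Solovej
\cite{LS}, recently proved that passive states optimize the output of the spin
amplification channel. This is the closest mathematical work. The eigenvalue
estimate inside our Lemma~\ref{iso} is of the same kind as his one-step
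estimate, and for a positive operator on a single multiplet our inequality
(\ref{PS}) can also be deduced from his theorem. An evaporation map, however,
may change the spin. We therefore need arbitrary operators between different
multiplets, and we control the Laplace transform of the error distribution as
well as its mean. To our knowledge this extension, the resulting trade-off and
the description of the optimal processes are new.

\section{Classes of information}

We set $\hbar=1$, work in the rest frame, and take the mass spectrum to be
discrete. The state space of the collapsing matter is
\begin{equation}
\cH_{\rm in}=\bigoplus_\nu V_{j(\nu)}\otimes\cM_\nu .
\end{equation}
The label $\nu$ lists the mass, the charges and the spin $j$. The space $V_j$
carries the spin-$j$ representation, and $\cM_\nu$ holds all other degrees of
freedom. There are thus three kinds of information. The label $\nu$ is the
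classical part of $\Pi1$, the state of $V_j$ is its quantum part, and the state
of $\cM_\nu$ is $\Pi2$.

The state space $\cH_{\rm out}$ of the radiation is an orthogonal sum of
multiplets, with spins $j_\beta$ and projections $Q_\beta$. We assume that it
contains a multiplet with each label $\nu$, so that conservation is possible.
The evaporation is a completely positive, trace preserving map, or channel.
Our only assumption about this channel is that it conserves $(-1)^{2j}$, the
sign of a rotation by $2\pi$. The small effect of dropping this assumption is
estimated in Section 3.

A channel has \emph{memory $d$} if it can be carried out by a measurement that
leaves a classical record and a $d$-dimensional quantum system, followed by an
arbitrary operation on these two. Equivalently, it has a Kraus representation
$\rho\mapsto\sum_iK_i\rho K_i^\dagger$ with $\operatorname{rank}K_i\le d$. Sums
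over $i$ may be integrals. Radiation that depends only on classical hair
corresponds to $d=1$.

Fix a label $\nu$ with $j\ge1/2$ and any state of $\cM_\nu$. The evaporation
then restricts to a channel $\Phi$ from $V_j$ to $\cH_{\rm out}$, whose memory
is no larger. Put
\begin{equation}
n=2j,\qquad N=2j+1,\qquad c_k=(k+1)(n-k).
\end{equation}
Let $e_0,\dots,e_n$ be the standard basis of $V_j$, with $J_3e_k=(j-k)e_k$ and
$J_-e_k=\sqrt{c_k}\,e_{k+1}$. Primes refer to the output.

To test conservation, prepare the spin in a singlet with a reference spin that
stays outside the hole. Let $\omega$ be the final state of reference and
radiation. Their total angular momentum $L$ was initially zero, and we define
\begin{equation}
\Delta(\Phi)=\langle L(L+1)\rangle_\omega,\qquad
\Delta_\varphi(\Phi)=\langle\varphi(L(L+1))\rangle_\omega .
\end{equation}
Here $\varphi$ is any finite function of the form
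\begin{equation}\label{bern}
\varphi(x)=\kappa x+\int_{(0,\infty]}(1-e^{-tx})\,\mu(dt),
\qquad \kappa\ge0,\quad\mu\ge0 ,
\end{equation}
where the integrand at $t=\infty$ is the indicator of $x>0$. Examples are $x$,
$\sqrt x$, $\ln(1+x)$ and this indicator, for which $\Delta_\varphi$ is the
probability of any violation at all.

We use the inner product $\langle X,Y\rangle=\tr X^\dagger Y$ and its norm. On
operators from input to output define the self-adjoint maps
\begin{equation}
\partial_\alpha K=J'_\alpha K-KJ_\alpha,\qquad
\cL=\partial_1^2+\partial_2^2+\partial_3^2 .
\end{equation}
The total angular momentum annihilates the singlet $|S\rangle$, so it acts on
$(1\otimes K)|S\rangle$ as $\partial_\alpha$ acts on $K$. Also, $\cL$ commutes
with left multiplication by each $Q_\beta$. Hence
\begin{equation}\label{kraus}
\Delta_\varphi(\Phi)=\frac1N\sum_{i,\beta}
\langle K_{i\beta},\varphi(\cL)K_{i\beta}\rangle,\qquad
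K_{i\beta}=Q_\beta K_i,\qquad \sum_{i,\beta}\|K_{i\beta}\|^2=N .
\end{equation}
By assumption, $K_{i\beta}=0$ unless $j_\beta-j$ is an integer. Formula
(\ref{kraus}) gives $\Delta$ a second meaning. Measure $J_\alpha$ on an
unpolarized input and again on the radiation. Then $\Delta$ is the mean square
difference of the two outcomes, summed over the three axes.

For a real vector $s=(s_0,\dots,s_n)$ let
$K_s=\sum_ks_k|e_k\rangle\langle e_k|$. The formulas for $J_3$ and $J_\pm$ give
$\cL K_s=K_{Ds}$, where
\begin{equation}\label{D}
(Ds)_k=c_k(s_k-s_{k+1})+c_{k-1}(s_k-s_{k-1}),\qquad c_{-1}=c_n=0 .
\end{equation}
For a unit vector $s$ define
\begin{equation}\label{Phis}
\Phi_s(\rho)=N\int dR\;(U_RK_sU_R^\dagger)\,\rho\,(U_RK_sU_R^\dagger),
\end{equation}
with the normalized Haar measure on $SU(2)$. This is a channel by Schur's
lemma. Its memory is at most the number of nonzero $s_k$. Since $\cL$ commutes
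with rotations,
\begin{equation}\label{value}
\Delta_\varphi(\Phi_s)=s^T\varphi(D)s .
\end{equation}

\begin{theorem}\label{main}
Let $1\le d\le N$.

{\rm(a)} The least value of $\Delta_\varphi$ over all channels with memory $d$
is the lowest eigenvalue of the upper left $d\times d$ block of $\varphi(D)$.
It is attained by $\Phi_s$, where $s$ is a corresponding unit eigenvector
padded with zeros.

{\rm(b)} For $d\le n$, the least value of $\Delta$ is the smallest zero
$\lambda_j(d)$ of the dual Hahn polynomial
\begin{equation}\label{hahn}
p_d(x)=\sum_{m=0}^d\frac{(-1)^m}{(m!)^2}\,\frac{\binom dm}{\binom nm}
\prod_{l=0}^{m-1}\bigl(x-l(l+1)\bigr).
\end{equation}
If $h=\sum_{k=0}^{d-1}1/(n-k)$ and $x_d$ is the smallest zero of the Laguerre
polynomial $L_d$, then
\begin{equation}\label{bounds}
\frac1h\le\lambda_j(d)\le\frac3{2h},\qquad
(n-d+1)\,x_d\le\lambda_j(d)\le n\,x_d .
\end{equation}

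{\rm(c)} Let $2\le d\le n$, and suppose that a channel with Kraus operators of
rank at most $d$ has $\Delta=\lambda_j(d)$. Then every nonzero $K_{i\beta}$ has
$j_\beta=j$ and is a multiple of some $U_RK_{s^*}U_R^\dagger$. Here
$s^*_k\propto p_k(\lambda_j(d))$ for $k<d$, and $s^*_k=0$ otherwise.
\end{theorem}

The surviving quantum information can also be measured on average. Let $f$ be
a continuous, symmetric, concave function of probability vectors with $N$
entries, and put
\begin{equation}
E_f(\Phi)=\inf\sum_i\frac{\|K_i\|^2}{N}\,
f\bigl(\operatorname{spec}K_i^\dagger K_i/\|K_i\|^2\bigr),
\end{equation}
where the infimum runs over Kraus representations. These are the convex-roof
entanglement monotones of $\omega$ \cite{Vidal}. The Shannon entropy gives the
entanglement of formation. We write $s^2=(s_0^2,\dots,s_n^2)$.

\begin{theorem}\label{roof}
For every $\epsilon\ge0$, the least value of $E_f$ over channels with
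$\Delta_\varphi\le\epsilon$ is the minimum of $wf(s^2)+(1-w)f(\tilde s^{\,2})$
over $0\le w\le1$ and nonnegative unit vectors $s,\tilde s$ satisfying
\[
w\,s^T\varphi(D)s+(1-w)\,\tilde s^T\varphi(D)\tilde s\le\epsilon .
\]
It is attained by $w\Phi_s+(1-w)\Phi_{\tilde s}$.
\end{theorem}

A single evaporation map attains these bounds in all sectors at once. It
measures $\nu$, discards $\cM_\nu$, applies the optimal channel to $V_j$, and
places the result in an output multiplet with label $\nu$. This map is
rotationally covariant, conserves mass, charge and $j$ exactly, and destroys
all of $\Pi2$. The lower bounds hold whether or not a map has these properties.

\section{Resolution of the trade-off}

The proof has six steps. In the first three, operators map $V_j$ to a single
multiplet $V_{j'}$. We write $n'=2j'$, $N'=2j'+1$, $\delta=j'-j$, $C=j(j+1)$ and
$C'=j'(j'+1)$, so that
\begin{equation}\label{L}
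\cL K=(C+C')K-2\sum_\alpha J'_\alpha KJ_\alpha .
\end{equation}
We repeatedly use von Neumann's trace inequality: $|\tr X^\dagger Y|$ is at
most the scalar product of the decreasingly ordered singular values of $X$
and $Y$ \cite{Bhatia}.

\medskip
First, we prove an isoperimetric inequality.

\begin{lemma}\label{iso}
Every partial isometry $W:V_j\to V_{j'}$ of rank $d\ge1$ satisfies
\[
\langle W,\cL W\rangle\ge d(N-d)+d\,\delta(\delta+1).
\]
\end{lemma}

\begin{proof}
Realize $V_j$ as the states of two oscillators $a_1,a_2$ with $n$ quanta in
total, so that $J_\alpha=\frac12\sum_{p,q}a_p^\dagger\sigma^\alpha_{pq}a_q$.
Put $V_{-1/2}=0$. The completeness relation of the Pauli matrices gives
\[
\sum_\alpha J'_\alpha WJ_\alpha
=\tfrac12\sum_{p,q}a_p^\dagger a_qWa_q^\dagger a_p-jj'W .
\]
By (\ref{L}),
\begin{equation}\label{A}
\langle W,\cL W\rangle=(j+j')(j+j'+1)\,d-\|A\|^2,\qquad
A=\sum_qa_qWa_q^\dagger ,
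\end{equation}
where $A$ maps $V_{j-1/2}$ to $V_{j'-1/2}$. Let $P=W^\dagger W$ and
$P'=WW^\dagger$. Then $A=XY$, where $X$ is the block row $(a_1W,\;a_2W)$ and
$Y$ is the block column with entries $Pa_1^\dagger$ and $Pa_2^\dagger$.

On $V_{j-1/2}$ we have $\sum_qa_qa_q^\dagger=N$. Thus
$Y^\dagger Y=\sum_qa_qPa_q^\dagger$ lies between $0$ and $N$. Its trace is
$nd=(d-1)N+(N-d)$. The sum of the $m$ largest eigenvalues of $YY^\dagger$ is
therefore at most $\min(mN,nd)$. This is the $m$-th partial sum of the
nonincreasing sequence
\[
(\underbrace{N,\dots,N}_{d-1},\,N-d,\,0,\dots).
\]
Since $XX^\dagger=\sum_qa_qP'a_q^\dagger$, the same holds for $X^\dagger X$
with $N'$ in place of $N$. The trace inequality and two summations by parts
give
\[
\|A\|^2=\tr(X^\dagger X\,YY^\dagger)\le(d-1)NN'+(N-d)(N'-d)=d\,(4jj'-1+d).
\]
Inserting this in (\ref{A}) yields
$\langle W,\cL W\rangle\ge d(\delta^2+j+j'+1-d)$, which is the claim.
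\end{proof}

Second, we cut an arbitrary operator into layers. Let $r=\min(n,n')$ and take
a singular value decomposition $K=\sum_{k=0}^rs_k|v_k\rangle\langle u_k|$, with
$s_0\ge s_1\ge\dots$ and $s_k=0$ for $k>r$. For $k\le r$ define
\[
W_k=\sum_{l\le k}|v_l\rangle\langle u_l|,\qquad
P_k=W_k^\dagger W_k,\qquad g_k=s_k-s_{k+1}\ge0 .
\]
Then $K=\sum_kg_kW_k$. For $k<l$ one has the identity
\begin{equation}\label{cross}
\Rp\langle W_k,\cL W_l\rangle=\sum_\alpha
\Bigl(\|J'_\alpha W_k-W_lJ_\alpha P_k\|^2+\|(1-P_l)J_\alpha P_k\|^2\Bigr).
\end{equation}
Indeed, expand the first square and use
$\|W_lJ_\alpha P_k\|=\|P_lJ_\alpha P_k\|$. The right side becomes
$(C+C')(k+1)-2\Rp\sum_\alpha\tr(W_k^\dagger J'_\alpha W_lJ_\alpha)$, which is
the left side by (\ref{L}). Since $\cL$ is self-adjoint,
$\Rp\langle W_k,\cL W_l\rangle\ge0$ for all $k\ne l$.

Now let $\delta$ be an integer. Then $\delta(\delta+1)\ge0$, and
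Lemma~\ref{iso} gives $\langle W_k,\cL W_k\rangle\ge c_k$. Consequently
\begin{equation}\label{flux}
\Rp\langle W_k,\cL K\rangle\ge c_k(s_k-s_{k+1})\qquad(0\le k\le r).
\end{equation}
Multiplying by $g_k$ and summing, with $s=(s_0,\dots,s_n)$, we obtain
\begin{equation}\label{PS}
\langle K,\cL K\rangle\ge\sum_{k=0}^{n-1}c_k(s_k-s_{k+1})^2=s^TDs .
\end{equation}
Equality holds for $K=K_s$. Thus, at fixed singular values, the violation is
least when the spin is unchanged and the singular vectors are the $e_k$ in
their natural order.

For half-odd $\delta$ one still has $\delta(\delta+1)\ge-1/4$, and
$\sum_k(k+1)g_k^2\le\sum_k(k+1)(s_k^2-s_{k+1}^2)=\|K\|^2$. So (\ref{PS}) holds
with $\|K\|^2/4$ subtracted from the right side. A channel that does not
conserve $(-1)^{2j}$ can therefore lower the minimal $\Delta$ by at most $1/4$.

\medskip
Third, we extend (\ref{PS}) to the other error measures. The argument is a
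discrete comparison in the manner of Talenti \cite{Talenti} and of \cite{DTG}.

\begin{lemma}\label{heat}
If $\delta$ is an integer and $\varphi$ has the form {\rm(\ref{bern})}, then
$\langle K,\varphi(\cL)K\rangle\ge s^T\varphi(D)s$.
\end{lemma}

\begin{proof}
For $z\in\mathbb R^N$ put $F_k(z)=\sum_{l\le k}z_l$. For an operator, let
$F_k$ be the sum of its $k+1$ largest singular values, padded with zeros.
Suppose that $F_k(Z)\le F_k(z)$ for $0\le k\le n$. For $\tau>0$ let
$B=(1+\tau\cL)^{-1}Z$ and $y=(1+\tau D)^{-1}z$. We claim that
$F_k(B)\le F_k(y)$ for all these $k$.

Let $b_k$ be the singular values of $B$. Pair $Z=B+\tau\cL B$ with the $k$-th
layer of $B$. The trace inequality and (\ref{flux}) give
\[
F_k(Z)\ge F_k(B)+\tau c_k(b_k-b_{k+1})
\]
for $k\le r$. This also holds for $k>r$, where it reduces to
$F_r(Z)\ge F_r(B)$. Summing (\ref{D}) gives
$F_k(z)=F_k(y)+\tau c_k(y_k-y_{k+1})$. Hence $G_k=F_k(B)-F_k(y)$, with
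$G_{-1}=0$, satisfies
\[
G_k+\tau c_k\,(2G_k-G_{k-1}-G_{k+1})\le0\qquad(0\le k\le n),
\]
the second term being absent at $k=n$. At a positive maximum of $G$ the left
side would be positive. So $G\le0$, as claimed.

Start from $Z=K$ and $z=s$, apply the claim $m$ times with $\tau=t/m$, and let
$m\to\infty$. This gives $F_k(e^{-t\cL}K)\le F_k(e^{-tD}s)$. Therefore
\[
\langle K,e^{-t\cL}K\rangle=\sum_kg_k\Rp\langle W_k,e^{-t\cL}K\rangle
\le\sum_kg_kF_k(e^{-tD}s)=s^Te^{-tD}s .
\]
The inequality persists at $t=\infty$. Subtract it from $\|K\|^2=s^Ts$,
integrate against $\mu$, and add $\kappa$ times (\ref{PS}).
\end{proof}

Fourth, we return to channels. If $\Phi$ has memory $d$, every $K_{i\beta}$ in
(\ref{kraus}) has rank at most $d$. Its singular value vector is then supported
on $0,\dots,d-1$. By Lemma~\ref{heat},
$\langle K_{i\beta},\varphi(\cL)K_{i\beta}\rangle$ is at least
$\|K_{i\beta}\|^2$ times the lowest eigenvalue of the $d\times d$ block of
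$\varphi(D)$. Summing gives the lower bound of Theorem~\ref{main}(a), and
(\ref{value}) shows that it is attained.

For Theorem~\ref{roof}, take any Kraus representation. Let $s_{i\beta}$ be the
normalized singular value vector of $K_{i\beta}$, and let
$w_{i\beta}=\|K_{i\beta}\|^2/N$. We have
$K_i^\dagger K_i=\sum_\beta K_{i\beta}^\dagger K_{i\beta}$, and
$f(\operatorname{spec}\rho)$ is concave in $\rho$. So the sum defining $E_f$ is
at least $\sum w_{i\beta}f(s_{i\beta}^2)$. Lemma~\ref{heat} gives
$\Delta_\varphi(\Phi)\ge\sum w_{i\beta}s_{i\beta}^T\varphi(D)s_{i\beta}$.

As $s$ ranges over the nonnegative unit vectors, the pairs
$(s^T\varphi(D)s,f(s^2))$ form a compact connected subset of the plane. Its
convex hull is compact, and by the Fenchel--Bunt theorem every point of the
hull is a mixture of two such pairs. This proves the lower bound. The mixture
$w\Phi_s+(1-w)\Phi_{\tilde s}$ attains it, by (\ref{value}) and the Kraus
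representation (\ref{Phis}).

\medskip
Fifth, we evaluate the optimum for $\varphi(x)=x$ and $d\le n$. Let $D_d$ be the
$d\times d$ block of $D$. The polynomial (\ref{hahn}) is the dual Hahn
polynomial $R_d(x;0,0,n)$, whose recurrence relation \cite[Section 9.6]{KLS} is
\[
xp_k=c_k(p_k-p_{k+1})+c_{k-1}(p_k-p_{k-1}).
\]
Comparison with (\ref{D}) shows that the eigenvalues of $D_d$ are the zeros of
$p_d$, with eigenvectors $(p_0,\dots,p_{d-1})$. The off-diagonal entries next
to the diagonal are negative. By the Perron--Frobenius theorem, the lowest
eigenvalue $\lambda=\lambda_j(d)$ is simple and its eigenvector $s^*$ is
positive.

Put $\eta_l=1/(n-l)$ and $q_k=\sum_{l=k}^{d-1}\eta_l$. Then
$c_k(q_k-q_{k+1})=k+1$, so $D_dq=(1,\dots,1)^T$. Pairing with $s^*$ gives
$\lambda\sum_ks^*_kq_k=\sum_ks^*_k$. Since $q_k\le q_0=h$, we get
$\lambda\ge1/h$.

Using $q$ as a trial vector gives $\lambda\le\sum_kq_k/\sum_kq_k^2$. Moreover,
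with all indices below $d$,
\begin{align*}
3\sum_kq_k^2-2h\sum_kq_k
&=\sum_{l,m}\eta_l\eta_m\bigl(2\min(l,m)-\max(l,m)+1\bigr)\\
&=\sum_m\eta_m\Bigl((m+1)\eta_m+2\sum_{l<m}(2l-m+1)\eta_l\Bigr)\ge0 .
\end{align*}
For the last step, pair $l$ with $m-1-l$ and use that $\eta_l$ increases.
Hence $\lambda\le3/(2h)$.

The form $\sum_{k<d}(k+1)(s_k-s_{k+1})^2$, with $s_d=0$, is given by the Jacobi
matrix of the Laguerre polynomials, whose lowest eigenvalue is $x_d$. Since
$n-d+1\le n-k\le n$ for $0\le k<d$, the remaining bounds in (\ref{bounds})
follow. This proves Theorem~\ref{main}(b).

\medskip
Sixth, we find the cases of equality. Under the hypotheses of
Theorem~\ref{main}(c), let $K$ be a nonzero $K_{i\beta}$, normalized. Its
singular value vector must be $s^*$, and equality must hold in (\ref{PS}).
Summing the eigenvalue equation gives $c_kg_k=\lambda\sum_{l\le k}s^*_l>0$ for
$k<d$. So $\langle W_0,\cL W_0\rangle=2j$, and (\ref{cross}) vanishes for
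$k<l<d$. In particular,
\begin{equation}\label{rigid}
J'_\alpha W_k=W_{k+1}J_\alpha P_k,\qquad (1-P_{k+1})J_\alpha P_k=0
\qquad(0\le k\le d-2).
\end{equation}
Taking squared norms at $k=0$ and summing over $\alpha$ gives $C'=C$, that is,
$j'=j$. The condition on $W_0$ now reads
\[
\langle v_0|\vec J\,|v_0\rangle\cdot\langle u_0|\vec J\,|u_0\rangle=j^2 .
\]
Each factor has length at most $j$, so $u_0$ and $v_0$ are highest weight
vectors for the same axis. After a rotation and a change of the overall phase,
$W_0=|e_0\rangle\langle e_0|$.

Suppose that $W_k$ is the projection onto $e_0,\dots,e_k$, with $k\le d-2$.
Applying the $J_-$ component of (\ref{rigid}) to $e_k$ gives
$W_{k+1}e_{k+1}=e_{k+1}$. Thus $W_{k+1}$, a partial isometry of rank $k+2$,
fixes $e_0,\dots,e_{k+1}$ and is the projection onto them. By induction
$K=K_{s^*}$, which completes the proof of Theorem~\ref{main}.

\medskip
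Several consequences can now be read off. For $d=1$ we find $\lambda_j(1)=2j$,
so allowing the spin to change does not improve on \cite{HT}. Since
$4d\,x_d\to\zeta^2$, where $\zeta\approx2.405$ is the first zero of the Bessel
function $J_0$ \cite[Theorem 8.1.3]{Szego}, the bounds (\ref{bounds}) give
\begin{equation}
\lambda_j(d)\sim\frac{\zeta^2}{2}\,\frac jd\approx2.89\,\frac jd
\qquad(d\to\infty,\ d/j\to0).
\end{equation}
For integer $j$, the vector $s_k=j-k$ satisfies $Ds=2s$, is positive for $k<j$
and vanishes at $k=j$. Hence $\lambda_j(j)=2$. The lowest eigenvalues of the
blocks $D_d$ strictly decrease with $d$, so $\Delta\le2$ is possible exactly
when $d\ge j$. In general, convexity of $1/x$ gives
$h\le\ln[(n+\frac12)/(n-d+\frac12)]$, and every channel with $\Delta>0$ obeys
\begin{equation}\label{dbound}
d\ \ge\ \bigl(2j+\tfrac12\bigr)\bigl(1-e^{-1/\Delta}\bigr).
\end{equation}
Conversely, $h\ge d/n$ shows that $d=\lceil3j/\Delta\rceil$ always suffices.

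Inequality (\ref{PS}) applies to every pure state of two spins $j$, written as
$(1\otimes K)|S\rangle$. Hence
$\langle(\vec J_A+\vec J_B)^2\rangle\ge\lambda_j(d)$ for all states of Schmidt
number at most $d\le2j$, and this bound is attained. This is the optimal
Schmidt number criterion based on that observable, with no restriction on the
Schmidt bases.

Finally, a standard argument shows that most of the surviving information can
be recovered. Measure the multiplet of the radiation, retain $j'$, and apply a
common random rotation to radiation and reference. Given $j'$, the state is a
mixture of the normalized projections onto total spin $L$, with weights
$\pi_L$, and the reference is maximally mixed.

Spread each weight $\pi_L$ uniformly over the $2L+1$ integers
$L^2,\dots,L^2+2L$. The resulting distribution has the same entropy as the
state, and its mean is $\sum_L\pi_LL(L+1)$. A distribution on the nonnegative
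integers with mean $x$ has entropy at most
$\gamma(x)=(x+1)\log_2(x+1)-x\log_2x$, and $\gamma$ is concave.

By the hashing inequality \cite{DW}, local operations and classical
communication distil at least $S(A)-S(AB)$ Bell pairs per copy from a state on
$AB$. Taking $A$ to be the reference and averaging over $j'$, we find that
$\omega$ yields at least $\log_2N-\gamma(\Delta)$ Bell pairs per copy. For
$1\le\Delta\le j$ this is $\log_2(j/\Delta)-O(1)$, within a bounded number of
qubits of the optimal memory.

\section{Conclusions}

The division of information proposed in \cite{Pappas} can be realized by a
quantum channel, provided that $\Pi1$ is not identified with classical hair.
Mass, charge and the magnitude of the spin can be kept as numbers, and all of
$\Pi2$ can be erased. The orientation of the spin is different. Keeping it as
classical data costs a mean square violation of at least $2j$, while exact
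conservation requires a memory of the full dimension $2j+1$.
Theorems~\ref{main} and~\ref{roof} give the exact trade-off between these
extremes.

A rapidly rotating black hole of one solar mass has $j\sim10^{76}$. By
(\ref{dbound}), conserving its angular momentum to within a few $\hbar$
requires about $250$ qubits to pass from the collapsing matter to the
radiation. The channel (\ref{Phis}) shows that this many are enough. The number
is minute compared with the Bekenstein--Hawking entropy, of order $10^{77}$.

These results are kinematic. They do not include linear momentum and boosts,
they impose no locality on the dynamics, and they do not decide whether real
evaporation is unitary. They determine how much loss of history the
conservation of mass, charge and angular momentum permits.

\begin{thebibliography}{99}
\bibitem{Hawking1} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf43} (1975) 199.
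\bibitem{Hawking2} S.~W.~Hawking, Phys.\ Rev.\ D {\bf14} (1976) 2460.
\bibitem{BSP} T.~Banks, L.~Susskind and M.~E.~Peskin, Nucl.\ Phys.\ B {\bf244}
(1984) 125.
\bibitem{UW} W.~G.~Unruh and R.~M.~Wald, Phys.\ Rev.\ D {\bf52} (1995) 2176.
\bibitem{OR} J.~Oppenheim and B.~Reznik, \emph{Fundamental destruction of
information and conservation laws}, arXiv:0902.2361.
\bibitem{Pappas} N.~D.~Pappas, \emph{A new approach to information loss (no)
problem for Black Holes}, arXiv preprint (September 2010).
\bibitem{BNPV} R.~Blume-Kohout, H.~K.~Ng, D.~Poulin and L.~Viola, Phys.\ Rev.\
A {\bf82} (2010) 062306.
\bibitem{HT} H.~F.~Hofmann and S.~Takeuchi, Phys.\ Rev.\ A {\bf68} (2003)
032103.
\bibitem{CKJ} C.~C\^{\i}rstoiu, K.~Korzekwa and D.~Jennings, Phys.\ Rev.\ X
{\bf10} (2020) 041035, arXiv:1908.04254.
\bibitem{TH} B.~M.~Terhal and P.~Horodecki, Phys.\ Rev.\ A {\bf61} (2000)
040301.
\bibitem{DW} I.~Devetak and A.~Winter, Proc.\ R.\ Soc.\ A {\bf461} (2005) 207.
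\bibitem{MC} K.~K.~Manne and C.~M.~Caves, \emph{Entanglement of formation of
rotationally symmetric states}, arXiv:quant-ph/0506151.
\bibitem{Liu} S.~Liu, M.~Fadel, Q.~He, M.~Huber and G.~Vitagliano,
\emph{Bounding entanglement dimensionality from the covariance matrix},
arXiv:2208.04909.
\bibitem{Du} S.~Du, S.~Liu, M.~Fadel, G.~Vitagliano and Q.~He,
\emph{Uncertainty relations between quantum Fisher information and
entanglement monotones}, arXiv:2501.14595.
\bibitem{Giedke} G.~Giedke, M.~M.~Wolf, O.~Kr\"uger, R.~F.~Werner and
J.~I.~Cirac, Phys.\ Rev.\ Lett.\ {\bf91} (2003) 107901.
\bibitem{DTG} G.~De Palma, D.~Trevisan and V.~Giovannetti, IEEE Trans.\ Inf.\
Theory {\bf62} (2016) 2895.
\bibitem{Abreu} L.~D.~Abreu, \emph{Isospectral majorization and isoperimetric
inequalities for coherent states on the Bloch sphere}, arXiv:2608.12248.
\bibitem{LS} E.~H.~Lieb and J.~P.~Solovej, Acta Math.\ {\bf212} (2014) 379.
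\bibitem{Vidal} G.~Vidal, J.\ Mod.\ Opt.\ {\bf47} (2000) 355.
\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer (1997).
\bibitem{Talenti} G.~Talenti, Ann.\ Scuola Norm.\ Sup.\ Pisa (4) {\bf3} (1976)
697.
\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw, \emph{Hypergeometric
Orthogonal Polynomials and Their $q$-Analogues}, Springer (2010).
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society (1975).
\end{thebibliography}

\end{document}
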